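\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\CH{{\cal H}}
\def\CBP{\bar{\cal P}}
\def\CBPi{\bar{\cal P}{}^\prime}
\def\CBPii{\bar{\cal P}{}^{\prime\prime}}
\def\CO{{\cal O}}
\def\CF{{\cal F}}
\def\CI{{\cal I}}
\def\CJ{{\cal J}}
\def\CB{{\cal B}}
\def\CU{{\cal U}}
\def\CM{{\cal M}}
\def\mm{\mathfrak m}
\def\ad{\mathop{\rm ad}\nolimits}
\newcommand{\qb}[2]{\{#1,#2\}_\hbar}

\begin{document}

\begin{center}
{\Large GLOBAL QUANTUM EXISTENCE THEOREM}\\[8pt]
{\Large FOR SPLIT INVOLUTION CONSTRAINT ALGEBRA}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}
\begin{center} ABSTRACT \end{center}

The operator generating equations of the split involution formalism are
studied to all orders in $\hbar$, with smooth coefficients, in a neighbourhood
of the whole second--class constraint surface. The second--class generating
operators are shown always to exist and to be unique up to automorphisms. The
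remaining equations are shown to be equivalent to the ordinary BFV equations
for a quantized Dirac bracket. This gives a necessary and sufficient condition
of solvability, and the general solution. Polynomial examples show that neither
the condition nor the restriction to a neighbourhood can be dropped.

\section{Introduction}

The split involution formalism of Batalin, Lyakhovich and Tyutin [1,2]
quantizes second--class constraints without converting them into first--class
ones. The constraints are arranged in Sp(2) doublets and encoded in a doublet
of nilpotent operators $\Omega^a$. First--class constraints give one more
operator $\Omega$, which is nilpotent only up to a double commutator with the
$\Omega^a$. An existence theorem for these operators was announced without
proof in [2]. It assumes that the involution relations already hold for
operators, and it needs an extra curvature condition, which the authors wished
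to avoid. The proof later given in [3] concerns the classical equations. It
proceeds by abelianization, so it is local, and it uses formal power series in
the second--class constraints. It also keeps the curvature condition and
assumes that Bosonic and Fermionic constraints do not mix in the linear
approximation. We know of no stronger result for these equations.

More is known in other formalisms. The conversion method quantizes the Dirac
bracket globally, at the price of enlarging the phase space [4]. For
first--class constraints the classical BFV equations are solvable globally [5],
while quantum reduction meets cohomological obstructions [6,7]. An explicit
anomaly of an observable, for a Wick--type product, is given in [7].

Here we treat the operator equations of [2,3], assuming only the classical
involution relations. We work with smooth functions near the whole
second--class surface, whatever its topology, and use neither the curvature
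condition nor the non--mixing assumption. We prove that the second--class
sector has no anomaly, and that the complete system is solvable exactly when
the ordinary BFV equations on that surface are. At $\hbar=0$ this gives an
unconditional global existence and uniqueness theorem. The results are
collected in Section 6.

In place of abelianization we use an explicit Sp(2)--covariant homotopy, which
computes the cohomology of a complex controlling all the generating equations.
The other tools are known: homological perturbation theory [5], Euler--like
vector fields [8], the algebraic lemmas of Appendix B of [3], and Malgrange's
flatness theorem [9].

{\bf Notations and conventions.}
Operators are represented by their symbols. These are formal power series in
$\hbar$ and the ghosts, with smooth coefficients. We put
$$
\qb{F}{G}=(\imath\hbar)^{-1}[F,G]=\{F,G\}+O(\hbar),\qquad
\ad u=\qb{u}{\,\cdot\,}.
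$$
The map $F\mapsto\imath^{\varepsilon(F)}F^\dagger$, $\varepsilon(F)=0,1$, is an
antilinear involution preserving this bracket. Its fixed points are called
real. All data and unknowns are taken real, and all linear algebra is done over
$\mathbb R$. This accounts for the Hermiticity conditions of [2,3], up to
constant phases of the odd quantities. A symbol is said to belong to an ideal
of functions if its coefficients do. Formula numbers restart in each Section,
and (k.m) denotes formula (m) of Section k.

\section{Generating equations}

Let $\CM$ be a symplectic supermanifold with a Hermitian bidifferential star
product. The setting of [3] is flat superspace, where one can take the Weyl
product. Let an even Hamiltonian $H$ and finitely many constraints $T^a_\mu$
($a=1,2$) and $T_\alpha$, of parities $\varepsilon_\mu$ and
$\varepsilon_\alpha$, be given on $\CM$. We assume that
$$
\begin{array}{c}
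\{T^{\{a}_\mu,T^{b\}}_\nu\}=U^{\{a\rho}_{\mu\nu}T^{b\}}_\rho,\\[8pt]
\{T^a_\mu,T_\alpha\}=\tilde U^{a\beta}_{\mu\alpha}T_\beta+
U^\nu_{\mu\alpha}T^a_\nu,\qquad
\{H,T^a_\mu\}=V^\nu_\mu T^a_\nu
\end{array}
\eqno{(1)}
$$
with smooth coefficients, braces around indices meaning symmetrization. Let
$\Sigma$ be the surface $T^a_\mu=0$, and $\mm$ the ideal generated by the
$T^a_\mu$. With $\varepsilon^{12}=1$, the first relation gives
$$
\{T^a_\mu,T^b_\nu\}=\varepsilon^{ab}\Delta_{\mu\nu}\ \ {\rm mod}\ \mm,\qquad
\Delta_{\mu\nu}=\tfrac12\left(\{T^1_\mu,T^2_\nu\}-\{T^2_\mu,T^1_\nu\}\right).
\eqno{(2)}
$$
We assume that $\Delta$ is invertible on $\Sigma$. Then $\Sigma$ is a
symplectic submanifold and carries the Dirac bracket. Finally, we assume that
the $T_\alpha|_\Sigma$ are irreducible, i.e.\ have independent differentials on
their zero set, and that they and $H|_\Sigma$ are of the first class for the
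Dirac bracket.

These assumptions follow from irreducibility, the invertibility of $\Delta$,
and the first five relations in (2.5) of [3]. The sixth relation there is the
curvature condition on $\tilde U^{a\beta}_{\mu\alpha}$, which we do not impose.

The ghosts are Weyl--ordered canonical pairs $(C^{\prime\alpha},\CBPi_\alpha)$
and $(C^{\prime\prime\mu},\CBPii_\mu)$ of parities $\varepsilon_\alpha+1$ and
$\varepsilon_\mu+1$. The ghost number ${\rm gh}'$ counts $C'$ minus $\CBPi$,
and ${\rm gh}''$ counts $C''$ minus $\CBPii$. The unknowns are odd operators
$\Omega^a,\Omega,\Lambda$ with $({\rm gh}',{\rm gh}'')=(0,1),(1,0),(1,-2)$, and
even operators $\CH,K$ with ghost numbers $(0,0),(2,-2)$. Put
$$
Q^a=\ad\Omega^a,\qquad D=\varepsilon_{ab}Q^bQ^a .
$$
The generating equations of [2,3] are
$$
\begin{array}{c}
\qb{\Omega^a}{\Omega^b}=0,\qquad Q^a\Omega=0,\qquad Q^a\CH=0,\\[8pt]
\qb{\Omega}{\Omega}=DK,\qquad \qb{\Omega}{\CH}=D\Lambda .
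\end{array}
\eqno{(3)}
$$
Assign weight 1 to $\CBPi$ and $\CBPii$, weight 2 to $\hbar$, and weight 0 to
everything else. The Poisson bracket in the ghosts lowers the weight by one,
and no other term of $\qb{\,}{}$ lowers it. The boundary conditions fix the
terms of weight zero:
$$
\Omega^a=C^{\prime\prime\mu}T^a_\mu+\ldots,\qquad
\Omega=C^{\prime\alpha}T_\alpha+\ldots,\qquad \CH=H+\ldots\,.
\eqno{(4)}
$$
The structure functions and the quantum corrections are not prescribed.

We need three kinds of the automorphisms found in [2].

{\it Unipotent transformations} are the maps $\exp(\ad u)$, where $u$ is even,
has zero ghost numbers, and has weight at least 2. They preserve (4). By the
Campbell--Hausdorff formula they form a group, which contains the infinite
products whose generators have weights tending to infinity.

{\it Rotations} act on the first--class constraints. Let $g_t$, $0\le t\le1$,
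be a smooth path of even invertible matrix functions with $g_0=1$ and
$g_t|_\Sigma=1$. Define $u_t$, bilinear in $C'$ and $\CBPi$, by
$\{u_t,C^{\prime\beta}\}=C^{\prime\alpha}(\dot g_tg_t^{-1})_\alpha^\beta$, and
integrate $\dot F=\qb{u_t}{F}$. At each weight this is a finite linear system
of ordinary differential equations, with a source known from lower weights. The
result is an automorphism which replaces $T_\alpha$ in (4) by
$(g_1T)_\alpha$ and keeps $T^a_\mu$ and $H$.

{\it Shifts} keep $\Omega^a$ and are composed of the maps
$$
\begin{array}{c}
\Omega\to\Omega+D\Xi,\qquad K\to K+\qb{2\Omega+D\Xi}{\Xi},\qquad
\Lambda\to\Lambda+\qb{\Xi}{\CH};\\[8pt]
\CH\to\CH+D\Phi+\qb{\Omega}{\Psi},\qquad
\Lambda\to\Lambda+\qb{\Omega}{\Phi}+\frac12\qb{K}{\Psi};\\[8pt]
K\to K+Q^aX_a,\qquad \Lambda\to\Lambda+Q^aY_a,
\end{array}
\eqno{(5)}
$$
where $Q^a\Psi=0$. They preserve (3), because $D$ commutes with $\ad F$
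whenever $Q^aF=0$.

Our task is to decide when (3), (4) can be solved near $\Sigma$, and to find
all the solutions.

\section{Cohomology of second--class constraints}

In this Section $\hbar=0$, the primed ghosts are absent, and we write $C,\CBP$
for $C'',\CBPii$.

We first fix the domain. Restrict to the neighbourhood of $\Sigma$ where both
$\Delta$ and the full matrix $\{T^a_\mu,T^b_\nu\}$ are invertible. Define
functions $\theta^\mu_a\in\mm$ and an even vector field $E$ by
$$
\theta^\mu_1\Delta_{\mu\nu}=T^2_\nu,\qquad
\theta^\mu_2\Delta_{\mu\nu}=-T^1_\nu,\qquad
Ef=\theta^\mu_a\{T^a_\mu,f\}.
\eqno{(1)}
$$
Then $Ef\in\mm$ for every $f$, and (2.2) gives $ET^a_\mu=T^a_\mu$ mod $\mm^2$.
By Appendix A, $E$ generates the dilations of suitable coordinates transverse
to $\Sigma$. A neighbourhood of $\Sigma$ which is star--shaped in these
coordinates will be called a {\it tube}. Every neighbourhood of $\Sigma$
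contains one. We fix a tube $\CU$ and denote its algebra of smooth functions by
$\CO$. No further shrinking will be needed.

Let $z_1,z_2$ be commuting parameters, like those in Section 5 of [2]. Put
$T_\mu(z)=z_aT^a_\mu$ and $\Theta=z_a\Omega^a$, so that the first equation
(2.3) reads $\{\Theta,\Theta\}=0$. Let $A^k$ be the space of functions of ghost
number $k$, and $S_k$ the space of forms of degree $k$ in $z$. Any pair of odd
operators $Q^a$ of ghost number one with $Q^aQ^b+Q^bQ^a=0$ defines a complex
$$
A^{-3}\oplus A^{-3}\longrightarrow A^{-2}\stackrel{D}{\longrightarrow}A^0
\stackrel{Q}{\longrightarrow}A^1\otimes S_1
\stackrel{Q}{\longrightarrow}A^2\otimes S_2
\stackrel{Q}{\longrightarrow}\cdots,
\eqno{(2)}
$$
where the first map is $X_a\mapsto Q^aX_a$, and $Q=z_aQ^a$. We give $A^{-2}$
degree $-1$, and $A^k\otimes S_k$ degree $k$.

The simplest such pair consists of the Koszul operators $\delta^a$, given by
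the bracket with $C^\mu T^a_\mu$ in the ghost variables alone. They send
$\CBP_\mu$ to $\pm T^a_\mu$, with a sign independent of $a$. Put
$\delta=z_a\delta^a$. By Appendix B, their complex (2) is exact in degrees
$\ge-1$ on all components of positive order in $\CBP$.

Let $\CF^p$ be the $\CBP$--independent part of $A^p\otimes S_p$. It is the free
$\CO$--module of polynomials of degree $p$ in $C$ and degree $p$ in $z$. Let
$\CI^p\subset\CF^p$ consist of the Koszul boundaries. For $p\ge1$ these are the
elements of the ideal generated by the $T_\mu(z)$. For $p=0$ we apply
$\delta^2\delta^1$ to $\CBP_\mu\CBP_\nu$, and find that $\CI^0$ is the ideal
$\CJ$ generated by
$$
M_{\mu\nu}=T^1_\mu T^2_\nu-T^2_\mu T^1_\nu .
$$

A classical solution $\Theta=\sum_n\Theta_n$, with $\Theta_n$ of order $n$ in
$\CBP$, is now constructed in the usual way. For $\Theta_0=C^\mu T_\mu(z)$ the
first relation (2.1) gives $\{\Theta_0,\Theta_0\}\in\CI^2$, so this bracket
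equals $-2\delta\Theta_1$ for some $\Theta_1$. Suppose that the bracket of
$\Theta_0+\ldots+\Theta_n$ with itself begins with a term $R_n$ of order
$n\ge1$. The Jacobi identity gives $\delta R_n=0$. Hence
$R_n=-2\delta\Theta_{n+1}$, and adding $\Theta_{n+1}$ removes $R_n$.

Take any classical solution, and consider (2) with $Q^a=\{\Omega^a,\cdot\}$. On
functions independent of $\CBP$ define the odd derivations
$$
\gamma^aF=(Q^aF)|_{\CBP=0},\qquad \gamma=z_a\gamma^a .
$$
In particular, $\gamma^af=C^\mu\{T^a_\mu,f\}$ for $f\in\CO$. If
$F=F_0+F_1+\ldots$ is expanded in $\CBP$, then
$$
(QF)_0=\gamma F_0+\delta F_1 .
\eqno{(3)}
$$
Every element of $\CI^p$ is the term $F_0$ of a boundary $F$ of (2), so (3)
gives $\gamma\CI^p\subset\CI^{p+1}$. It also shows that $F\mapsto F_0$ is a
surjective map from (2) to the complex $(\CF^p/\CI^p,\gamma)$, $p\ge0$.

The kernel of this map is exact in degrees $\ge-1$. Indeed, the lowest term in
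$\CBP$ of a closed element of the kernel is a Koszul boundary. At order zero
this is the definition of the kernel, and at positive order it follows from
Appendix B. Subtracting the corresponding boundary of (2) raises the order, and
we iterate. Thus in degrees $\ge-1$ the complex (2) has the same cohomology as
$\CF/\CI$.

We now construct a homotopy for $\CF/\CI$. Let $\iota_a$ be the odd derivations
which annihilate $\CO$ and $z$, and satisfy $\iota_aC^\mu=\theta^\mu_a$. Put
$\partial^a=\partial/\partial z_a$ and
$$
\kappa=\frac1p\,\iota_a\partial^a:\ \CF^p\to\CF^{p-1}\quad(p\ge1),\qquad
\kappa\CF^0=0,\qquad L=\gamma\kappa+\kappa\gamma .
$$
The definitions give
$$
\begin{array}{c}
T^a_\nu\theta^\mu_a=M_{\nu\lambda}(\Delta^{-1})^{\lambda\mu},\qquad
z_2\theta^\mu_1-z_1\theta^\mu_2=T_\lambda(z)(\Delta^{-1})^{\lambda\mu},\\[8pt]
z_1M_{\mu\nu}=T_\mu(z)T^2_\nu-T^2_\mu T_\nu(z),\qquad
z_2M_{\mu\nu}=T^1_\mu T_\nu(z)-T_\mu(z)T^1_\nu .
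\end{array}
\eqno{(4)}
$$
Up to a numerical factor, $\kappa(T_\nu(z)G)$ equals
$T^a_\nu\iota_aG+T_\nu(z)\iota_a\partial^aG$. By the first line of (4), the
first term has coefficients in $\CJ$. If it has positive degree in $z$, the
second line of (4) puts it in the ideal of the $T_\mu(z)$. Hence
$\kappa\CI^p\subset\CI^{p-1}$. So $\kappa$ and $L$ act on $\CF/\CI$, where $L$
commutes with $\gamma$.

On $\CF^0$ we have $L=\iota_a\gamma^a=E$. For $p\ge1$, let $\equiv$ denote
equality modulo the $T_\mu(z)$. By (4),
$$
z_b\iota_a\equiv z_a\iota_b .
\eqno{(5)}
$$
For $F\in\CF^p$, this relation and $z_a\partial^aF=pF$ give
$$
\kappa\gamma F=\frac1{p+1}\left(\iota_a\gamma^aF+
z_b\iota_a\gamma^b\partial^aF\right)\equiv\iota_a\gamma^aF,
$$
$$
\gamma\kappa F=\frac1p\,z_b\left(L^b_a-\iota_a\gamma^b\right)\partial^aF
\equiv\frac1p\,z_bL^b_a\partial^aF-\iota_a\gamma^aF,
$$
where $L^b_a=\gamma^b\iota_a+\iota_a\gamma^b$ is an even derivation. Therefore
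$LF\equiv p^{-1}z_bL^b_a\partial^aF$.

For $f\in\CO$ we have $L^b_af=\iota_a\gamma^bf$, so (5) gives
$z_bL^b_af\equiv z_aEf$. Next, apply $\gamma^b$ to the first two equations (1)
and use (2.2). This gives $\gamma^b\theta^\mu_a=\delta^b_aC^\mu$ mod $\mm$.
Since $\iota_a$ takes values in $\mm$, it follows that
$L^b_aC^\mu=\delta^b_aC^\mu$ mod $\mm$. Applying the Leibniz rule to a function
times a monomial in $C$ and $z$, we obtain the basic formula
$$
L\equiv E+p+B_p\qquad{\rm on}\ \ \CF^p .
\eqno{(6)}
$$
Here $E$ acts on the coefficients, and $B_p$ is an even $\CO$--linear operator
vanishing on $\Sigma$.

The operator $E+p+B_p$ preserves $\CI^p$, because $L$ does. By Appendix A, for
$p\ge1$ it is bijective on $\CF^p$ and maps $\CI^p$ onto $\CI^p$. Consequently
$$
L\ \hbox{is bijective on}\ \CF^p/\CI^p,\qquad p\ge1 .
\eqno{(7)}
$$
A closed element $F$ of positive degree is therefore exact:
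$F=\gamma\kappa L^{-1}F$.

It remains to consider degree zero. Since $E=L$ preserves $\CJ$, Appendix A
gives $E\CJ=\CJ$. We claim that
$$
\gamma f\in\CI^1\ \Longleftrightarrow\ Ef\in\CJ;\qquad\quad
Ef\in\CJ,\ \ f|_\Sigma=0\ \Longrightarrow\ f\in\CJ .
\eqno{(8)}
$$
If $\gamma f\in\CI^1$, then $Ef=\kappa\gamma f\in\CJ$. If $Ef\in\CJ$, then
$L\gamma f\equiv\gamma Ef\equiv0$, and (7) gives $\gamma f\in\CI^1$. For the
last claim, choose $j\in\CJ$ with $Ej=Ef$. Then $f-j$ is dilation invariant and
vanishes on $\Sigma$, so it is zero. Since every function on $\Sigma$ has a
dilation invariant extension, we arrive at the following result.

{\it On any tube, the complex (2) of any classical solution is exact in degree
$-1$ and in all positive degrees. Restriction to $\Sigma$ at $C=\CBP=0$
identifies its cohomology in degree zero with the space $\CO(\Sigma)$ of smooth
functions on $\Sigma$.}

The bracket induced on $\CO(\Sigma)$ is the Dirac one. Indeed, if closed
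elements of $A^0$ begin with $f$ and $f'$, their bracket begins with
$\{f,f'\}$, and $\{T^a_\mu,f\}$ vanishes on $\Sigma$ because
$\gamma f\in\CI^1$.

\section{Quantization of second--class constraints}

We restore $\hbar$, at first still without the primed ghosts. Take a classical
solution $\Theta$, and mark its operators $Q^a,Q,D$ with the subscript 0.
Suppose that $\Theta$ has been corrected so that
$$
\qb{\Theta}{\Theta}=\hbar^nR+O(\hbar^{n+1}),\qquad n\ge1 .
$$
The Jacobi identity gives $Q_0R=0$. By exactness in degree 2, $R=-2Q_0\Theta'$,
and adding $\hbar^n\Theta'$ to $\Theta$ removes $R$. Induction gives an exact
solution $\Theta_*=z_a\Omega^a_*$. From now on $Q^a$ and $D$ refer to
$\Omega^a_*$.

Call an operator $F$ with ${\rm gh}''F=0$ {\it invariant} if $Q^aF=0$. Every
classical invariant extends to a quantum one. Indeed, if
$QF=\hbar^nR+O(\hbar^{n+1})$, then $Q_0R=0$, and exactness in degree 1 lets us
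remove $R$ by a correction of order $\hbar^n$. Choose an even linear map
$\sigma$ which assigns to each $f\in\CO(\Sigma)$ an invariant whose classical
limit restricts to $f$. Extend it to series in $\hbar$ term by term. Then
$$
\begin{array}{c}
DG=0,\ \ {\rm gh}''G=-2\quad\Longrightarrow\quad G=Q^aX_a,\\[8pt]
\sigma:\ \CO(\Sigma)[[\hbar]]\longrightarrow
\CB=\{\hbox{invariants}\}/\,{\rm Im}\,D\quad\hbox{is bijective.}
\end{array}
\eqno{(1)}
$$
Each part follows by iterating one step. If $DG=0$, classical exactness in
degree $-1$ gives $G=Q^aX_a+\hbar G'$, and then $DG'=0$. If $F$ is invariant,
the classical result in degree zero gives $F=\sigma f+DG+\hbar F'$, and then
$F'$ is invariant. Finally, let $\sigma f=DG$. Restricting the classical limit
to $\Sigma$ gives $f=\hbar f'$. So the classical limit of $G$ is annihilated by
$D_0$. Hence $G=Q^aX_a+\hbar G'$ and $\sigma f'=DG'$. Thus $f$ is divisible by
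every power of $\hbar$, and so vanishes.

The operator $D$ commutes with left and right multiplication by invariants.
Therefore the complexification of $\CB$ is an associative algebra. By (1) and
Section 3, it is a formal deformation of the algebra of functions on $\Sigma$,
and its bracket $\qb{\,}{}$ reduces to the Dirac bracket at $\hbar=0$.

Now let $\Theta=z_a\Omega^a$ be an arbitrary solution of
$\qb{\Theta}{\Theta}=0$ with the boundary condition (2.4). It may depend on the
primed ghosts. We transform it into $\Theta_*$ in four steps. The first three
concern its classical limit, but the transformations are applied to the full
operator.

First, let $\Gamma=z_a\Gamma^a$ be the classical term of the form $C''C'\CBPi$
in $\Theta$. We use Section 3 for the classical solution
$\Theta|_{\hbar=C'=\CBPi=0}$, with the primed ghosts as parameters. Let
$\{\,,\}'$ be the bracket in the primed ghosts alone. The terms $C''C''C'\CBPi$
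of the classical equation give
$$
\gamma\Gamma+\tfrac12\{\Gamma,\Gamma\}'\in\CI^2 .
\eqno{(2)}
$$
Put $b=\kappa\Gamma=\iota_a\Gamma^a\in\mm$. Along a rotation we have
$$
\dot\Gamma=-\gamma u_t+\{u_t,\Gamma\}',\qquad \dot b=-Eu_t+\{u_t,b\}' .
$$
The second equation says that the operator $E+\{b,\cdot\}'$, acting on
expressions $C^{\prime\alpha}f_\alpha$, is conjugated by $g_t$. By Appendix A,
some rotation turns this operator into $E$. So we may assume $b=0$. Then (3.5)
gives
$$
\kappa\{\Gamma,\Gamma\}'=\iota_a\{\Gamma^a,\Gamma\}'\equiv
\{b,\Gamma\}'-\{\Gamma,b\}'=0 .
$$
Applying $\kappa$ to (2), we find $L\Gamma\in\CI^1$. By (3.7),
$\Gamma\in\CI^1$, that is, $\Gamma$ is $\delta$--exact.

Second, consider $R=(\Theta-\Theta_*)|_{\hbar=0}$, which satisfies
$$
2Q_0R+\{R,R\}=0 .
\eqno{(3)}
$$
Among functions with ${\rm gh}'=0$, those at least quadratic in $\CBPi$ form a
Poisson ideal. In this step we work modulo that ideal. By (3), the term $R_n$
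of lowest weight $n\ge1$ is $\delta$--closed. Apart from $\Gamma$, it has
positive order in $\CBPii$. Hence $R_n=\delta u$ with $u$ of weight $n+1$, and
$\exp(\ad u)$ removes $R_n$. Induction makes $R$ at least quadratic in $\CBPi$.

Third, let $R$ begin at order $n\ge2$ in $\CBPi$. Then $\{R,R\}$ has order at
least $2n-1>n$. So the leading part of $R$ is $Q_0$--closed, and equals $Q_0u$
with $u$ of order $n$ in $\CBPi$. It is removed by $\exp(\ad u)$, and induction
gives $R=0$.

Fourth, let $\Theta-\Theta_*=\hbar^nR'+O(\hbar^{n+1})$, $n\ge1$. Then
$Q_0R'=0$, so $R'=Q_0v$, and $\exp(\hbar^n\ad v)$ removes this term. We again
proceed by induction.

In each of the three inductions the weights of the generators are at least 2
and tend to infinity. We conclude that {\it the operators $\Omega^a$ exist on
any tube to all orders in $\hbar$, and any choice of them is brought to
$\Omega^a_*$ by a rotation followed by a unipotent transformation.}

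\section{Reduction of first--class constraints and Hamiltonian}

The operators $\Omega^a_*$ contain no primed ghosts. So (4.1) applies to each
coefficient of an expansion in $C'$ and $\CBPi$. The invariants of the full
algebra, taken modulo ${\rm Im}\,D$, thus form the algebra $\CB'$ obtained from
$\CB$ by adjoining the primed ghosts. Consider in $\CB'$ the ordinary BFV
equations
$$
\qb{\omega}{\omega}=0,\qquad \qb{\omega}{h}=0,
\eqno{(1)}
$$
with the boundary conditions
$$
\omega=C^{\prime\alpha}T_\alpha|_\Sigma+\ldots,\qquad h=H|_\Sigma+\ldots\,.
\eqno{(2)}
$$
We call them the reduced equations. Two solutions are called equivalent if they
are related by unipotent transformations of $\CB'$ and shifts
$h\to h+\qb{\omega}{\psi}$.

Let a solution of (2.3), (2.4) be given. By Section 4 we can bring $\Omega^a$
to $\Omega^a_*$. This does not change $T_\alpha|_\Sigma$ or $H$, since
rotations equal 1 on $\Sigma$. The operators $\Omega$ and $\CH$ are then
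invariant, and their classes in $\CB'$ satisfy (1), (2).

Conversely, let $\omega,h$ satisfy (1), (2), and put
$$
\Omega^a=\Omega^a_*,\qquad \Omega=\sigma\omega,\qquad \CH=\sigma h .
\eqno{(3)}
$$
By the definition of $\CB'$, there exist $K$ and $\Lambda$ which complete (3)
to a solution of (2.3). We call it a {\it canonical solution}. Its terms of
weight zero are $C^{\prime\alpha}\hat T_\alpha$ and $\hat H$, where
$\hat T_\alpha$ and $\hat H$ agree with $T_\alpha$ and $H$ on $\Sigma$. By
(3.8), $E\hat T_\alpha$ and $E\hat H$ lie in $\CJ$.

We must still meet (2.4) away from $\Sigma$. Contract the last two relations
(2.1) with $\theta^\mu_a$. Since $\theta^\mu_aT^a_\nu\in\CJ$ by (3.4), we get
$$
ET_\alpha+B_\alpha^\beta T_\beta\in\CJ,\qquad EH\in\CJ,\qquad
B_\alpha^\beta=-\theta^\mu_a\tilde U^{a\beta}_{\mu\alpha}\in\mm .
$$
By Appendix A, $E+B=gEg^{-1}$, where $g$ is the matrix of a rotation. Hence
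$E(g^{-1}T)_\alpha\in\CJ$, and (3.8) gives
$$
(g^{-1}T)_\alpha-\hat T_\alpha\in\CJ,\qquad H-\hat H\in\CJ .
$$
Every element of $\CJ$ is the weight zero term of some $DG$ with $G$ quadratic
in $\CBPii$. So shifts (2.5) with suitable $\Xi$ and $\Phi$ replace $\hat T$
and $\hat H$ by $g^{-1}T$ and $H$. The rotation by $g$ then gives exactly
(2.4). Only the contraction $B$ of $\tilde U^{a\beta}_{\mu\alpha}$ entered this
argument, which is why no curvature condition is needed.

Now compare two solutions of (2.3) with $\Omega^a=\Omega^a_*$. Suppose first
that they have the same classes $\omega,h$. Shifts with $\Xi$ and $\Phi$ make
their $\Omega$ and $\CH$ equal. The differences of their $K$ and $\Lambda$ are
then annihilated by $D$, so by (4.1) they are removed with $X_a$ and $Y_a$. If
the classes are only equivalent, with generators $v$ and $\psi$, we first apply
$\exp(\ad\sigma v)$ and the shift with $\Psi=\sigma\psi$.

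Conversely, suppose that the two solutions are related by unipotent
transformations and shifts. Conjugating a shift by a unipotent transformation
gives a shift. So the relation can be written as a single $\exp(\ad u)$
followed by shifts, and $\exp(\ad u)$ must fix $\Omega^a_*$. The series
$(e^{\ad u}-1)/\ad u$ is invertible, because $\ad u$ raises the weight. Hence
$u$ is invariant. It defines a unipotent transformation of $\CB'$, and the two
reduced solutions are equivalent.

Thus {\it the generating equations are solvable if and only if the reduced ones
are. The solutions of (2.3) with $\Omega^a=\Omega^a_*$, taken modulo unipotent
transformations and shifts, correspond one--to--one to the equivalence classes
of solutions of (1).}

Sections 4 and 5 remain valid with $\hbar=0$ throughout. In that case $\CB$ is
$\CO(\Sigma)$ with the Dirac bracket.

\section{Structure of general solution}

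We use the classical BFV theorem [5] in the following form. For globally
defined irreducible first--class constraints and a first--class Hamiltonian,
the classical equations (5.1), (5.2) have a solution $\omega_0,h_0$, unique up
to equivalence. The cohomology $H^k(s)$ of $s=\{\omega_0,\cdot\}$ in ghost
number $k$ is zero for $k<0$. For $k\ge0$ it is the de Rham cohomology along
the gauge orbits of the constraint surface.

The passage to operators is also standard, see e.g.\ [7]. If the first equation
(5.1) holds modulo $\hbar^n$, the Jacobi identity shows that its error at order
$\hbar^n$ is an $s$--cocycle of ghost number 2. If this cocycle is exact, a
correction to $\omega$ removes it. The same holds for the second equation and
$h$, in ghost number 1. Moreover, if $H^1(s)=0$, the fourth step of Section 4
shows that any two operators $\omega$ with the same classical limit are
conjugate. For a fixed $\omega$, classical uniqueness shows that two operators
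$h$ differ by $\qb{\omega}{\psi}+\hbar k$, where $\qb{\omega}{k}=0$.

Together with Sections 4 and 5, this proves the following.

\medskip
\noindent{\bf Theorem.} {\it Under the assumptions of Section 2, the following
statements hold on every tube around $\Sigma$, for symbols with smooth
coefficients.

i) The operator equation $[\Omega^a,\Omega^b]=0$ with the boundary condition
(2.4) has a solution to all orders in $\hbar$. It is unique up to rotations and
unipotent transformations, and it defines a quantization $\CB$ of the Dirac
bracket on $\Sigma$.

ii) The complete operator system (2.3), (2.4) has a solution if and only if the
reduced equations (5.1), (5.2) have one. Every solution is obtained by
automorphisms from a canonical solution (5.3). Two canonical solutions are
related by unipotent transformations and shifts if and only if their reduced
solutions are equivalent.

iii) The classical system (2.3), (2.4) always has a solution, and it is unique
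up to automorphisms.

iv) If $H^1(s)=H^2(s)=0$, the operator system has a solution. It is unique up
to automorphisms and the addition of $\hbar$ times a quantum observable to $h$.
This applies whenever there are no first--class constraints. By the Poincar\'e
lemma, it also applies to every system once $\CM$ is replaced by a suitable
neighbourhood of a point of the constraint surface.}

\medskip
Statement iii) is the global and smooth form of the theorem of [3], without its
two extra assumptions. The other statements concern the operator equations,
which were left unsolved there.

Finally, we show that the two restrictions in the Theorem are necessary. Take
the flat superspace $\mathbb R^{6|6}$ with the Weyl product. It has even
canonical pairs $q_i,p_i$, $i=1,2,3$, and three odd canonical pairs. Combine
the odd pairs into variables $\chi_i,\psi_i$ with
$$
\{\chi_i,\chi_j\}=\delta_{ij},\qquad \{\psi_i,\psi_j\}=-\delta_{ij},\qquad
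\{\chi_i,\psi_j\}=0,
$$
and put
$$
G_i=\tfrac12(q_i^2+p_i^2-1)+\chi_i\psi_1\psi_2\psi_3 .
\eqno{(1)}
$$
These functions are irreducible constraints. Appendix C shows that they Poisson
commute, but have no nilpotent quantum BFV operator over any neighbourhood $V$
of the torus $q_i^2+p_i^2=1$.

For the first example, add an even pair $q_0,p_0$ and take $T^1=q_0$,
$T^2=p_0$, $T_\alpha=G_\alpha$, $H=0$. All the classical involution relations
hold with zero structure functions. Any neighbourhood of the constraint surface
contains the product of some $V$ with a disc in the $(q_0,p_0)$ plane, and this
product is a tube around $V$. We can take $\Omega^a_*=C''T^a$ and let
$\sigma f$ be independent of $q_0,p_0$. Then $\CB$ is the Weyl algebra of $V$.
By ii), the operator equations have no solution. So iii) has no unconditional
quantum counterpart.

For the second example, take on $\mathbb R^{6|6}$ the constraints $T^1_i=G_i$,
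$T^2_i=q_i$, with $H=0$ and no $T_\alpha$. The matrix
$\{G_i,q_j\}=-\delta_{ij}p_i$ is symmetric, and it is invertible on $\Sigma$.
So the assumptions of Section 2 hold, and $\Omega^a=C^{\prime\prime i}T^a_i$
solves the classical equations on the whole space. By i), quantum operators
$\Omega^a$ exist near $\Sigma$. By Appendix C, even $\Omega^1$ alone does not
exist on the whole space. So the tube in i) cannot in general be replaced by
$\CM$.

\section*{Appendix A}

This Appendix contains the facts about $E$ used in Sections 3--5. We need only
that $E$ is even, that $Ef\in\mm$ for all $f$, and that $ET=T$ mod $\mm^2$,
where $T$ stands for the $T^a_\mu$.

i) {\it A neighbourhood of $\Sigma$ can be identified with a neighbourhood of
$\Sigma\times0$ in the product of $\Sigma$ and a linear superspace with
coordinates $y$, so that $y=T$ {\rm mod} $\mm^2$ and $E=y\,\partial_y$.}

Proof. For ordinary manifolds this is the linearization theorem for Euler--like
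fields [8], and we repeat its argument. In local coordinates $(x,T)$ write
$$
E=T\partial_T+\alpha(x,T)\partial_x+\beta(x,T)\partial_T,\qquad
\alpha\in\mm,\quad\beta\in\mm^2 .
$$
The even field
$$
Z_t=t^{-1}\alpha(x,tT)\partial_x+t^{-2}\beta(x,tT)\partial_T
$$
is smooth at $t=0$. It vanishes on $\Sigma$, so near $\Sigma$ its flow $\phi_t$
exists up to $t=1$. The field $E_t=T\partial_T+tZ_t$ is the pull--back of $E$
by $T\to tT$. Therefore $t\dot E_t=[T\partial_T,E_t]=t[E_t,Z_t]$, which means
that $\phi_t^*E_t$ is independent of $t$. So $\phi_1$ linearizes $E$. It fixes
$\Sigma$, and it fixes $T$ mod $\mm^2$.

The linear form shows that, near each point of $\Sigma$, a function on $\Sigma$
has a unique $E$--invariant extension. It also shows that the conditions $Ey=y$
and $y=T$ mod $\mm^2$ have a unique solution there. By uniqueness, these local
data glue near $\Sigma$. They define a map to the product which is the identity
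on $\Sigma$ and a local isomorphism along it. Such a map is an isomorphism
between suitable neighbourhoods.

A tube is an open neighbourhood of $\Sigma$ in this domain which is stable
under $y\to ty$, $0\le t\le1$. Below we work on a tube, and $x$ denotes the
variables along $\Sigma$.

ii) {\it Let $B$ be an even endomorphism of a free $\CO$--module of finite
rank, with $B|_\Sigma=0$. Then $E+B=gEg^{-1}$, where $g$ is joined to 1 by a
smooth path of invertible matrices equal to 1 on $\Sigma$. For every number
$p>0$, the operator $E+p+B$ is bijective.}

Proof. The linear equation
$$
\dot g_t=-t^{-1}B(x,ty)\,g_t,\qquad g_0=1,
$$
has coefficients smooth on $0\le t\le1$. Its solution is invertible and equals
1 at $y=0$. By uniqueness, $g_t(x,y)=g_1(x,ty)$. So $g=g_1$ satisfies $Eg=-Bg$,
which is the first claim. The second follows because $E+p$ has the inverse
$$
f\mapsto\int_0^1t^{p-1}f(x,ty)\,dt .
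$$

iii) {\it Let a submodule $\CI$ be generated by vectors whose components are
homogeneous polynomials in $T$, of one degree $r\ge1$, with constant
coefficients. If $p\ge0$ and $E+p+B$ preserves $\CI$, then it maps $\CI$ onto
$\CI$.}

Proof. Choose a basis $e_i$ of the real span of the generators, and write
$(E+p+B)e_i=b_i^je_j$. The left side equals $(r+p)e_i$ mod $\mm^{r+1}$.
Comparing Taylor coefficients of order $r$ in $T$, we find
$b_i^j|_\Sigma=(r+p)\delta_i^j$. Now
$$
(E+p+B)(f^ie_i)=(Ef^j+f^ib_i^j)\,e_j ,
$$
and the operator acting here on the coefficients $f^i$ is bijective by ii).

In Section 3 this is used with $r=1$ for $\CI^p$, $p\ge1$, and with $r=2$,
$p=0$, $B=0$ for $\CJ$.

\section*{Appendix B}

Here we show that the complex (3.2) of the Koszul operators $\delta^a$ is exact
in degrees $\ge-1$ on components of positive order in $\CBP$. For Bosonic
constraints it is made up of complexes of Eagon--Northcott and Buchsbaum--Rim
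type [10]. For power series, steps i), ii) and the case $k=1$ of iii) are in
Appendix B of [3].

The ghosts $C$ are only parameters here. We first regard the $T^a_\mu$ as
independent variables and work with polynomials in $T$ and $\CBP$. Each
$\delta^a$ separately is a de Rham differential, so it is exact at positive
order in $\CBP$.

i) {\it If $v$ has order $j\ge2$ in $\CBP$ and $\delta^2\delta^1v=0$, then
$v=\delta^1v_1+\delta^2v_2$.}

We may take $v$ homogeneous of degree $n$ in $T^2$ and use induction on $n$. We
have $\delta^1v=\delta^2v'$, where $v'$ has order $j$ and degree $n-1$, with
$v'=0$ if $n=0$. Since $\delta^1\delta^2v'=0$, induction gives
$v'=\delta^1w_1+\delta^2w_2$. Then $\delta^1(v+\delta^2w_1)=0$, so
$v+\delta^2w_1$ is $\delta^1$--exact.

ii) {\it If $u$ has order $j\ge1$ and $\delta^1u=\delta^2u=0$, then
$u=\delta^2\delta^1w$.}

Write $u=\delta^1v$ and apply i) to $v$.

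iii) {\it If $u=\sum_{i=0}^kz_1^{k-i}z_2^iu_i$, $k\ge1$, has order $j\ge1$ and
$\delta u=0$, then $u$ is $\delta$--exact.}

The first nonzero coefficient $u_i$ is $\delta^1$--closed, so $u_i=\delta^1v$.
If $i<k$, we remove it by subtracting $\delta(z_1^{k-i-1}z_2^iv)$. In the end
$u=z_2^ku_k$ with $\delta^1u_k=\delta^2u_k=0$. By ii),
$u=\delta(z_2^{k-1}\delta^1w)$.

iv) We now pass to smooth coefficients. At fixed orders in the ghosts, the
above are exact sequences of finite free modules over the ring of polynomials
in the even $T$. On the tube the differentials of the $T^a_\mu$ are
independent, so near any point the $T^a_\mu$ are part of a coordinate system.
By Malgrange's theorem ([9], Chapter VI), the ring of germs of smooth functions
at a point of $\mathbb R^N$ is flat over the ring of real analytic germs. The
latter is flat over the polynomials in any subset of the coordinates. The
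remaining odd coordinates contribute only a finite free factor. So the
sequences stay exact for germs of smooth superfunctions at every point. All the
maps are $\CO$--linear, so a partition of unity gives exactness on the whole
tube.

\section*{Appendix C}

Here we prove the claims made about the constraints (6.1). Write
$G_i=I_i+f_i$, where $f_i=\chi_i\varphi$ and $\varphi=\psi_1\psi_2\psi_3$. Let
$c^i$ be the ghosts, and put $\omega_0=c^iG_i$.

The function $\varphi$ and its first derivatives all have zero square. Hence
$\{f_i,f_j\}=0$ and $\{G_i,G_j\}=0$. For the Weyl product, however,
$\psi_k*\psi_k=-\imath\hbar/2$, and so $\varphi*\varphi=-\imath\hbar^3/8$. The
same mechanism produces the constant in the square of Kostant's cubic Dirac
operator [11]. It follows that
$$
\qb{\omega_0}{\omega_0}=\frac{\hbar^2}{4}\,c^ic^j\chi_i\chi_j .
$$
We show that no quantum corrections can cancel this term.

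Suppose that $\qb{\omega}{\omega}=0$ over $V$, and that the weight zero term of
$\omega$ is $\omega_0$. By classical uniqueness, after a unipotent
transformation we have $\omega=\omega_0+\hbar\omega_1+\hbar^2\omega_2+\ldots$.
The Weyl bracket is even in $\hbar$. With $s=\{\omega_0,\cdot\}$ we therefore
get
$$
s\omega_1=0,\qquad
\{\omega_1,\omega_1\}+\tfrac14c^ic^j\chi_i\chi_j=-2s\omega_2 .
\eqno{(1)}
$$

Let $W$ be the space of polynomials in $c,\chi,\psi$ with constant
coefficients. It is a subcomplex, on which $s=c^i\{f_i,\cdot\}$. Its inclusion
induces an isomorphism in cohomology. To see this, use the finite filtration by
the degree in $\chi,\psi$. The leading part of $s$ is $\{c^iI_i,\cdot\}$. Its
cohomology is the de Rham cohomology of the torus, with coefficients polynomial
in $\chi,\psi$. The $c^i$ represent the three angular forms, so this cohomology
is exactly $W$.

After a transformation $\exp(\hbar\ad v)$ we may thus assume that
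$\omega_1=c^ia_i$, where the $a_i$ are even polynomials in $\chi,\psi$. The
first equation (1) becomes
$$
\{f_i,a_j\}=\{f_j,a_i\}.
\eqno{(2)}
$$
Write the quadratic part of $a_j$ as
$$
\tfrac12\alpha_{jkl}\chi_k\chi_l+\beta_{jk}\psi_k+\rho_j ,
$$
where $\alpha_{jkl}=-\alpha_{jlk}$, the $\beta_{jk}$ are linear in $\chi$, and
$\rho_j$ is quadratic in $\psi$. The $\rho_j$ generate rotations of $\psi$, so
they commute with the $f_i$.

The terms $\chi\psi^3$ in (2) give $\alpha_{jil}=\alpha_{ijl}$. A tensor
symmetric in its first two indices and antisymmetric in its last two is zero.
Thus $\alpha=0$.

The terms $\chi^2\psi^2$ give $\chi_i\beta_{jk}=\chi_j\beta_{ik}$. Multiplying
by $\chi_j$, we get $\chi_j\chi_i\beta_{jk}=0$ for both values $i\ne j$ (no
sums here). Hence $\beta_{jk}=b_{jk}\chi_j$ with numbers $b_{jk}$. The equation
now says that $b_{jk}=-b_{ik}$ whenever $i\ne j$. Since the index takes three
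values, $\beta=0$.

So the quadratic parts of the $a_i$ depend on $\psi$ only, and the same is true
of the quadratic parts of the $\{a_i,a_j\}$. The left side of the second
equation (1) is therefore an element of $W$ in which the term
$\frac14c^ic^j\chi_i\chi_j$ survives. By (1) this element is $s$--exact, so it
is exact in $W$. But every exact element of $W$ has degree at least 3 in
$\chi,\psi$. This contradiction shows that $\omega$ does not exist.

\begin{thebibliography}{11}

\bibitem{1} I.A. Batalin, S.L. Lyakhovich, I.V. Tyutin, Split involution and
second class constraints, Mod. Phys. Lett. A7 (1992) 1931.

\bibitem{2} I.A. Batalin, S.L. Lyakhovich, I.V. Tyutin, Split involution
coupled to actual gauge symmetry, hep-th/9408090.

\bibitem{3} I.A. Batalin, S.L. Lyakhovich, I.V. Tyutin, Existence theorem for
split involution constraint algebra, hep-th/9806207.

\bibitem{4} I.A. Batalin, M.A. Grigoriev, S.L. Lyakhovich, Star product for
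second class constraint systems from a BRST theory, Theor. Math. Phys. 128
(2001) 1109, hep-th/0101089.

\bibitem{5} M. Henneaux, C. Teitelboim, Quantization of Gauge Systems,
Princeton University Press, 1992.

\bibitem{6} M. Bordemann, H.-C. Herbig, S. Waldmann, BRST cohomology and phase
space reduction in deformation quantization, Commun. Math. Phys. 210 (2000)
107, math/9901015.

\bibitem{7} B.M. Elfimov, A.A. Sharapov, A note on quantum Hamiltonian
reduction and anomalies, arXiv:2505.05779.

\bibitem{8} H. Bursztyn, H. Lima, E. Meinrenken, Splitting theorems for Poisson
and related structures, arXiv:1605.05386.

\bibitem{9} B. Malgrange, Ideals of Differentiable Functions, Oxford University
Press, 1966.

\bibitem{10} D. Eisenbud, Commutative Algebra with a View Toward Algebraic
Geometry, Springer, 1995, Appendix A2.6.

\bibitem{11} B. Kostant, A cubic Dirac operator and the emergence of Euler
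number multiplets of representations for equal rank subgroups, Duke Math. J.
100 (1999) 447.

\end{thebibliography}

\end{document}
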